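# Sharp instability threshold of near-extremal Kerr spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zhang argued that energetically infinitesimal potentials can shift the zero-damping modes of a near-extremal Kerr black hole but cannot make them grow, and that growth requires a finite potential. We show that the required size tends to zero in the extremal limit, and we determine its exact asymptotics. For a scalar field with azimuthal number $m\ge2$, the smallest real radial potential that produces a growing mode has size $(\mathcal C_m+o(1))/\log(1/\kappa)$, where $\kappa$ is the surface gravity and $\mathcal C_m$ is given in closed form. On extremal Kerr, the largest growth rate produced by potentials of size $\epsilon$ is $\exp[-(\mathcal C_m+o(1))/\epsilon]$. The threshold is approached by a log-periodic potential in the near-horizon throat, which yields a geometric tower of growing modes without fine tuning. Arbitrarily small conformal deformations of the metric have the same effect.

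## I. Introduction

Quasinormal modes describe how a black hole rings down, and their location in the complex plane is the first test of its stability. Their frequencies can be very sensitive to the wave potential. Weak perturbations that are distant or rapidly oscillating move them by large amounts [1–3], even when "weak" is measured in a norm derived from the energy of the field [2,4]. This raises the question of whether such a perturbation can turn decay into growth.

Near-extremal Kerr black holes are natural candidates, because their zero-damping modes (ZDMs) have decay rates that vanish with the surface gravity [5]. Yang and Zhang [6] studied this case with a matched expansion, at first order in the perturbation. They found that the ZDMs are spectrally unstable but keep positive decay rates under energetically infinitesimal perturbations. They obtained growing modes only from a tuned potential of finite strength.

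Unperturbed Kerr has no growing modes [7–9]. At fixed subextremal spin, mode stability survives small short-range potentials [8,10]. The known ways of destroying it use perturbations that are not small in the sense considered here. They include a mirror [11,12], a long-range mass term [13], and the large compactly supported potentials and metric deformations of Moschidis [10]. Recent near-horizon instabilities use potentials that are small only in the tortoise-coordinate equation [14], or that are singular at the horizon [15].

In this work we compute the distance from near-extremal Kerr to instability. Let $\epsilon_m(a)$ be the infimum of the sizes of the potentials that produce a growing scalar mode with azimuthal number $m$. We prove, for every $m\ge2$, that

$$
\lim_{a\to1}\epsilon_m(a)\log\frac1\kappa=\mathcal C_m ,\qquad 
\mathcal C_m=\min_{\ell:\ \delta_{\ell m}^2\ge0}\ \pi\delta_{\ell m}\,\operatorname{arsinh}\frac{\sinh\pi m}{\cosh\pi\delta_{\ell m}}, \tag{1}
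$$

where $\delta_{\ell m}$ is the usual near-horizon exponent. We also prove the conclusion of Ref. [6], uniformly in the spin, for potentials that stay a fixed distance from the horizon. It fails once the potential may extend along the throat.

The mechanism combines known ingredients. The throat carries travelling waves, which are amplified superradiantly [16,17]. A weak potential in resonance with a wave acts as a mirror, as in the construction of von Neumann and Wigner [18]. Square waves are the optimal resonant profiles in the theory of embedded eigenvalues [19]. Since the throat has length $\log(1/\kappa)$, the amplitude needed for a good mirror tends to zero. We use units $G=c=M=1$.

## II. Growing modes and the energy norm

Let $0<a\le1$ and define

$$
\sigma=\sqrt{1-a^2},\quad r_+=1+\sigma,\quad x=r-r_+,\quad \Delta=x(x+2\sigma),\quad \varrho=r^2+a^2 .
$$

The horizon frequency is $\Omega_H=a/2r_+$, the surface gravity is $\kappa=\sigma/2r_+$, and $dr_*=\varrho\,dr/\Delta$. We study

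$$
\Box_g\Phi=\frac{q(r)}{\Sigma}\,\Phi,\qquad \Sigma=r^2+a^2\cos^2\theta, \tag{2}
$$

where $q$ is real, continuous and bounded for $r>r_+$. Its size is $\|q\|=\sup|q|$.

Small $\|q\|$ implies energetic smallness. On hyperboloidal slices $t'=\text{const}$, the Kerr counterpart of the energy norm of Refs. [2,4] is

$$
\int\left(\mathcal A|\partial_{t'}\Phi|^2+\Delta|\partial_r\Phi|^2+|\nabla_{S^2}\Phi|^2\right)dr\,d\Omega .
$$

Here $\mathcal A=-\Sigma g^{t't'}$, and the slices can be chosen so that $\mathcal A$ is bounded below uniformly in $a$. The potential adds the map $(\Phi,\partial_{t'}\Phi)\mapsto(0,-q\Phi/\mathcal A)$ to the generator of the evolution. For $m\ne0$ the angular term controls $|\Phi|^2$, so this map has norm at most a constant times $\|q\|$.

Fix $m\ge1$; negative $m$ follows by complex conjugation. For $\Phi=e^{-i\omega t+im\phi}S(\theta)R(r)$, Eq. (2) separates into

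$$
\frac{(\sin\theta\,S')'}{\sin\theta}+\Big(a^2\omega^2\cos^2\theta-\frac{m^2}{\sin^2\theta}+A\Big)S=0, \tag{3}
$$

$$
(\Delta R')'+\Big(\frac{K^2}{\Delta}-\lambda-q\Big)R=0, \tag{4}
$$

with $K=\varrho\omega-am$ and $\lambda=A+a^2\omega^2-2am\omega$. For $\operatorname{Im}\omega>0$, Eq. (4) has an *interior* solution decaying as $r_*\to-\infty$ and an *exterior* solution decaying as $r_*\to+\infty$. A *growing mode* occurs when $S$ is regular and these two solutions are proportional. We write

$$
k=\omega-m\Omega_H,\qquad \mu=\sigma+|k|,\qquad \gamma=\operatorname{Im}\omega .
$$

Let $A_{\ell m}$, $\ell\ge m$, be the eigenvalues of Eq. (3) at $a\omega=m/2$, and set

$$
\delta_{\ell m}^2=\tfrac74m^2-\tfrac14-A_{\ell m}.
$$

The min-max principle gives $\frac74m^2\le\delta_{\ell m}^2+(\ell+\frac12)^2\le2m^2$. Thus only finitely many $\delta_{\ell m}^2$ are nonnegative. None is nonnegative for $m=1$, while $\delta_{mm}^2>0$ for all $m\ge2$. When $\delta_{\ell m}^2\ge0$ we take $\delta_{\ell m}\ge0$ and write $\mathcal C_{\ell m}$ for the expression minimized in Eq. (1).

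For $m=2$ only $\ell=2$ contributes. The small-spheroidicity series gives $A_{22}\approx6-\frac17-\frac2{1029}$, so $\delta_{22}\approx0.946$ and $\mathcal C_2\approx11.9$.

**Theorem 1.** *Let $m\ge2$ and $0<c<\mathcal C_m$. If $\sigma$ and $\|q\|$ are sufficiently small, every growing mode satisfies*

$$
\|q\|\log\frac1\mu\ge c\qquad\text{and}\qquad\int_\mu^1|q|\,\frac{dx}{x}\ge\frac{2c}{\pi}. \tag{5}
$$

*For $m=1$ there are no growing modes if $\sigma$ and $\|q\|$ are sufficiently small.*

**Theorem 2.** *Let $\delta=\delta_{\ell m}\ge0$ and $c>\mathcal C_{\ell m}$. For every sufficiently small $\epsilon>0$ there is a smooth function $q_\epsilon(x)$, compactly supported in $0<x<1$ and with $\|q_\epsilon\|\le\epsilon$, that has the following property. For every $\sigma\le e^{-c/\epsilon}$, Eq. (2) has a growing mode with $\gamma\ge e^{-c/\epsilon}$. If $\delta>0$, there are at least*

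$$
\frac\delta\pi\Big(\log\frac1\sigma-\frac c\epsilon\Big)
$$

*growing modes, and infinitely many when $a=1$.*

Since $\mu\ge\sigma$, Theorem 1 gives the lower bound in Eq. (1). Theorem 2 with $\epsilon=c/\log(1/\sigma)$ gives the upper bound. Since also $\mu\ge\gamma$, the supremum $\gamma_m(\epsilon)$ of the growth rates at $a=1$ over all $\|q\|\le\epsilon$ obeys

$$
\lim_{\epsilon\to0}\epsilon\log\gamma_m(\epsilon)=-\mathcal C_m . \tag{6}
$$

Below, $C$ denotes constants that are uniform along the sequences considered.

## III. Matched expansion for near-extremal Kerr

We make the classical matching of Refs. [5,17] precise by working with sequences. Consider parameters with

$$
a\to1,\qquad\|q\|\to0,\qquad\gamma>0,\qquad(\omega,\lambda)\to(\omega_\infty,\lambda_\infty), \tag{7}
$$

where $a=1$ is allowed and the sequence index is suppressed. The *limiting equation* is Eq. (4) with $a=1$, $q=0$ and parameters $(\omega_\infty,\lambda_\infty)$. The following lemma is proved in Appendix A.

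**Lemma 1.** *After normalization, the following limits hold locally uniformly, together with first derivatives.*

*(a) If $\omega_\infty\ne0$, the exterior solution converges to the outgoing solution of the limiting equation.*

*(b) If $\omega_\infty\ne m/2$, the interior solution converges to the ingoing solution of the limiting equation.*

*(c) If $\omega_\infty=m/2$ and $(\sigma,k)/\mu\to(\hat\sigma,\hat k)$, the interior solution, as a function of $X=x/\mu$, converges to the ingoing solution of*

$$
(\hat\Delta R_X)_X+\big(\hat K^2/\hat\Delta-\lambda_\infty\big)R=0,\qquad\hat\Delta=X(X+2\hat\sigma),\quad\hat K=2\hat k+mX . \tag{8}
$$

For the rest of this section let $\omega_\infty=m/2$. Then $\lambda_\infty=m^2-\frac14-\delta^2$ with $\delta=\delta_{\ell m}$ for some $\ell$. The angular eigenvalue is simple at this point, hence analytic nearby, and $\lambda=\lambda_\infty+O(\mu)$.

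In terms of $y=\log x$ and $\psi=\sqrt{x+2\sigma}\,R$, Eq. (4) reads

$$
\psi_{yy}+\Big[\frac{x^2(K^2+\sigma^2)}{\Delta^2}-\frac{x^2(\lambda+q)}{\Delta}-\frac14\Big]\psi=0 .
$$

Since $K=2r_+k+\omega x(x+2r_+)$, this has the form

$$
\psi_{yy}+(\delta^2-Q)\psi=0,\qquad|Q-q|\le C\Big(x+\frac\mu x\Big)\quad\text{for }\mu\le x\le1 . \tag{9}
$$

The error $Q-q$ is integrable in $y$, uniformly in $\mu$. This lets us keep $q$ to all orders along the throat.

**Exterior regime.** Put $s_\pm=\frac12-im\pm i\delta$. The outgoing limiting solution is $\psi=x^{-1/2}W_{im,i\delta}(-imx)$, where $W$ is the Whittaker function. As $x\to0$ [20],

$$
\psi\ \propto\ \frac{\Gamma(2i\delta)}{\Gamma(s_+)}(-imx)^{-i\delta}+(\delta\to-\delta). \tag{10}
$$

**Interior regime.** Write $R=e^{-i\int\hat K\,dX/\hat\Delta}F$ in Eq. (8). The ingoing solution, normalized by $F(0)=1$, is

$$
F={}_2F_1\Big(s_+,s_-;1-\frac{2i\hat k}{\hat\sigma};-\frac X{2\hat\sigma}\Big)\qquad(\hat\sigma>0),
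$$

$$
F=t^{s_-}U(s_-,1-2i\delta,t),\quad t=-\frac{4i\hat k}{X}\qquad(\hat\sigma=0).
$$

Let $w=\frac12+im-2i\hat k/\hat\sigma$, so that $\operatorname{Re}w\ge\frac12$. As $X\to\infty$ [20],

$$
\psi\ \propto\ \frac{\Gamma(2i\delta)}{\Gamma(s_+)}\,X^{i\delta}\times
\begin{cases}(2\hat\sigma)^{-i\delta}/\Gamma(w+i\delta),&\hat\sigma>0\\[2pt](-4i\hat k)^{-i\delta},&\hat\sigma=0\end{cases}
\quad+\ (\delta\to-\delta). \tag{11}
$$

If $\delta^2<0$, we choose $i\delta=\beta>0$. The displayed terms in Eqs. (10) and (11) are then the dominant ones, also when $2\beta$ is an integer, and their coefficients do not vanish.

**Waves in the throat.** Now let $\delta>0$, and define amplitudes $B_\pm=e^{\mp i\delta y}(\delta\psi\mp i\psi_y)/2\delta$. Then $\psi=B_+x^{i\delta}+B_-x^{-i\delta}$, and Eq. (9) becomes

$$
\partial_yB_\pm=\mp\frac{iQ}{2\delta}\left(B_\pm+e^{\mp2i\delta y}B_\mp\right). \tag{12}
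$$

The reflection ratio is $\zeta=B_-/B_+$. Set

$$
\Gamma_0=\frac{\Gamma(-2i\delta)\Gamma(s_+)}{\Gamma(2i\delta)\Gamma(s_-)},\qquad T=|\Gamma_0|=\sqrt{\frac{\cosh\pi(m+\delta)}{\cosh\pi(m-\delta)}}\in(1,e^{\pi\delta}),
$$

where we used $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$. By Eq. (10), the exterior solution enters the throat with ratio

$$
Z_{\rm out}=\Gamma_0^{-1}(-im)^{-2i\delta},\qquad|Z_{\rm out}|=\xi_{\rm out}\equiv e^{-\pi\delta}/T. \tag{13}
$$

By Eq. (11), the interior solution enters it with ratio $\mu^{2i\delta}Z_{\rm in}$, where

$$
Z_{\rm in}=\Gamma_0\times\begin{cases}(2\hat\sigma)^{2i\delta}\,\Gamma(w+i\delta)/\Gamma(w-i\delta),&\hat\sigma>0,\\[2pt](-4i\hat k)^{2i\delta},&\hat\sigma=0.\end{cases} \tag{14}
$$

We claim that, whenever $\operatorname{Im}\hat k\ge0$,

$$
|Z_{\rm in}|\ge\xi_{\rm in}\equiv Te^{-\pi\delta}. \tag{15}
$$

For $\hat\sigma=0$ this follows from $|\arg(-i\hat k)|\le\pi/2$. For $\hat\sigma>0$, the function $\Gamma(w-i\delta)/\Gamma(w+i\delta)$ is holomorphic in $\operatorname{Re}w\ge\frac12$ and is bounded there by Stirling's formula. At $w=\frac12+it$ its squared modulus is $\cosh\pi(t+\delta)/\cosh\pi(t-\delta)\le e^{2\pi\delta}$. The Phragmén–Lindelöf principle gives Eq. (15).

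Without a potential, the ZDM condition is $\mu^{2i\delta}Z_{\rm in}=Z_{\rm out}$. It has no growing solution because $\xi_{\rm out}<\xi_{\rm in}$. Both numbers lie in $(0,1)$, and

$$
\frac{\xi_{\rm in}-\xi_{\rm out}}{1-\xi_{\rm in}\xi_{\rm out}}=\frac{T-T^{-1}}{2\sinh\pi\delta}=\frac{\sinh\pi m}{\sqrt{\sinh^2\pi m+\cosh^2\pi\delta}} .
$$

The gap that a potential must bridge is therefore

$$
\operatorname{artanh}\xi_{\rm in}-\operatorname{artanh}\xi_{\rm out}=\frac{\mathcal C_{\ell m}}{\pi\delta}. \tag{16}
$$

## IV. Spectral stability below the threshold

We prove Theorem 1. If it were false, there would be a sequence of growing modes with $a\to1$ and $\|q\|\to0$ that violate it. We pass to subsequences freely.

**Location of the frequencies.** Normalize $\int|S|^2\sin\theta\,d\theta=1$. Equation (3) gives

$$
\lambda=\Lambda+a^2b\,\omega^2-2am\omega, \tag{17}
$$

where

$$
\Lambda=\int\Big(|S'|^2+\frac{m^2|S|^2}{\sin^2\theta}\Big)\sin\theta\,d\theta\ge2,\qquad b=\int|S|^2\sin^3\theta\,d\theta\in(0,1].
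$$

Multiply Eq. (4) by $i\bar\omega\bar R$, integrate, and take the real part. After division by $\gamma$ this yields

$$
\int\Big\{\Delta|R'|^2+\Big[\Lambda+q+\frac{(\varrho^2-a^2b\Delta)|\omega|^2-a^2m^2}{\Delta}\Big]|R|^2\Big\}dr=0 .
$$

We have $\Lambda+q>0$ and $\varrho^2-a^2\Delta=r^4+a^2r^2+2a^2r\ge4r_+^2$. Hence $|\omega|<m\Omega_H\le m/2$. The next lemma is proved in Appendix B.

**Lemma 2.** *Along any sequence of growing modes with $a\to1$ and $\|q\|\to0$, $\Lambda$ is bounded and $\omega$ is bounded away from zero.*

We may therefore assume Eq. (7), with $\omega_\infty\ne0$ and with $\lambda_\infty$ coming from an angular eigenvalue at $a\omega=\omega_\infty$. If $\omega_\infty\ne m/2$, Lemma 1(a,b) produces a nontrivial mode solution on unperturbed extremal Kerr. Teixeira da Costa [9, Theorem 1.2] proved that there is none with $\operatorname{Im}\omega>0$ or with $\omega\in\mathbb R\setminus\{0,m\Omega_H\}$.

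So $\omega_\infty=m/2$ and $\mu\to0$, and Sec. III applies. The case $\delta=0$ does not occur, because $\mathcal C_m>0$ or $m=1$. We follow the mode from $x=X_0\mu$ to $x=x_0$, where $X_0$ is large, $x_0$ is small, and both are fixed along the sequence.

**The case $\delta^2=-\beta^2<0$.** By Lemma 1 and Eqs. (10) and (11), $\psi_y/\psi$ is close to $\beta$ at the inner end and close to $-\beta$ at the outer end. The difference $v=\psi_y/\psi-\beta$ satisfies

$$
v_y=Q-2\beta v-v^2 .
$$

We may arrange $|Q|\le\beta^2/4$ on the whole interval. Then $\partial_y|v|<0$ on the circle $|v|=\beta/2$, so $v$ cannot leave the disc $|v|\le\beta/2$. This is a contradiction, and it completes the proof for $m=1$.

**The case $\delta^2>0$.** Let $\eta>0$ be small. By Lemma 1 and Eqs. (9), (13) and (15), we can choose $X_0$ and $x_0$ so that eventually

$$
|\zeta(X_0\mu)|>\xi_{\rm in}-\eta,\qquad|\zeta(x_0)|<\xi_{\rm out}+\eta,\qquad\int|Q-q|\,dy\le\eta .
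$$

There is then a $y$-interval $J$ on which $|\zeta|$ passes from $\xi_{\rm in}-\eta$ to $\xi_{\rm out}+\eta$ and stays between these values. Its length is $|J|\le\log(1/\mu)$.

On $J$ write $z=\zeta e^{-2i\delta y}=e^{i\varphi}\tanh d$. Equation (12) gives

$$
z_y=-2i\delta z+\frac{iQ}{2\delta}(1+z)^2 .
$$

Because $q$ is real, it follows that

$$
d_y=\frac{q}{2\delta}\sin\varphi+O(|Q-q|),\qquad\varphi_y=-2\delta+O(|Q|),
$$

with constants independent of $\eta$. Integrating the first relation and using Eq. (16), we get

$$
\int_J|q|\,|\sin\varphi|\,dy\ge\frac2\pi\,\mathcal C_{\ell m}-O(\eta). \tag{18}
$$

For small $\eta$ this implies the second inequality in Eq. (5).

The function $|\sin\varphi|-2/\pi$ has a bounded primitive in $\varphi$. Differentiating that primitive along the solution gives

$$
\int_J|\sin\varphi|\,dy\le\frac2\pi|J|+C\big(1+\|q\|\,|J|\big).
$$

With Eq. (18), we obtain $\liminf\|q\|\log(1/\mu)\ge\mathcal C_{\ell m}-O(\eta)$. For small $\eta$ the right side exceeds $c$. The sequence thus satisfies both inequalities in Eq. (5), contrary to assumption. ∎

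## V. Instability above the threshold

We prove Theorem 2 for $\delta>0$. The marginal case $\delta=0$ is treated in Appendix C.

**The potential.** Choose $\tau$ with $\mathcal C_{\ell m}<\tau<c$. Let $f$ be a smooth, even, $2\pi$-periodic function with zero mean and $|f|\le1$, such that

$$
f_1\equiv\frac1{2\pi}\int_0^{2\pi}f(t)\cos t\,dt>\frac{2\,\mathcal C_{\ell m}}{\pi\tau}. \tag{19}
$$

A smoothed version of $\operatorname{sgn}\cos t$, for which $f_1=2/\pi$, will do. Set $x_2=\epsilon$, $x_1=\epsilon e^{-\tau/\epsilon}$ and $\alpha=\arg Z_{\rm out}$. Define

$$
q_\epsilon=\epsilon\,\chi(y)\,f\Big(2\delta y-\alpha-\frac\pi2\Big). \tag{20}
$$

Here $0\le\chi\le1$ is supported in $[\log x_1,\log x_2]$. It equals one except on unit intervals at the two ends, where it has a fixed smooth profile.

Take any sequence with $\epsilon\to0$, $\sigma/|k|\to0$ and $|k|/x_1\to0$, with $\arg k$ in a compact subset of $(0,\pi)$. Let $\lambda$ be the analytic branch through $\lambda_\infty$. We compare the two solutions at $x_1$.

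**The exterior solution.** Between $x_2$ and a fixed small $x_0$ we have $\int|Q|\,dy\le C(x_0+\mu/x_2)$. Use Lemma 1(a) and Eq. (12), and then let $x_0\to0$. This shows $\zeta(x_2)\to Z_{\rm out}$.

On $[x_1,x_2]$, Eq. (12) has the form

$$
B_y=\big(\epsilon\mathcal M(y)+\mathcal E(y)\big)B,\qquad\int|\mathcal E|\,dy\le C\Big(\epsilon+x_2+\frac\mu{x_1}\Big)\to0 .
$$

The matrix $\mathcal M$ is periodic, with mean

$$
\overline{\mathcal M}=-\frac{f_1}{2\delta}\begin{pmatrix}0&e^{-i\alpha}\\e^{i\alpha}&0\end{pmatrix}.
$$

Write $\mathcal M=\overline{\mathcal M}+\mathcal N_y$ with $\mathcal N$ periodic. Then $\tilde B=(1-\epsilon\mathcal N)B$ obeys

$$
\tilde B_y=\big[\epsilon\overline{\mathcal M}+O(\epsilon^2+|\mathcal E|)\big]\tilde B .
$$

The interval has length $\tau/\epsilon$. By Gronwall's inequality, the transfer matrix from $x_2$ to $x_1$ converges to $\exp(-\tau\overline{\mathcal M})$. Hence

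$$
\zeta^{\rm ext}(x_1)\to\zeta_*=e^{i\alpha}\tanh\Big(\operatorname{artanh}\xi_{\rm out}+\frac{f_1\tau}{2\delta}\Big). \tag{21}
$$

Equations (16) and (19) give $\xi_{\rm in}<|\zeta_*|<1$.

**The interior solution.** Here $\hat\sigma=0$. Between $X_0\mu$ and $x_1$ we have $\int|Q|\,dy\le C(x_1+1/X_0)$. Use Lemma 1(c) and Eq. (14), and then let $X_0\to\infty$. This gives

$$
\zeta^{\rm int}(x_1)=\Gamma_0(-4ik)^{2i\delta}+o(1). \tag{22}
$$

**Matching.** If $\arg k=\pi-\vartheta$, the leading term of Eq. (22) has modulus $\xi_{\rm in}e^{2\delta\vartheta}$. This equals $|\zeta_*|$ for one value of $\vartheta$, which lies in $(0,\pi/2)$ because $\xi_{\rm in}<|\zeta_*|<1<T$. The equation $\Gamma_0(-4ik)^{2i\delta}=\zeta_*$ therefore has roots

$$
k_j=k_0e^{-\pi j/\delta},\qquad j\in\mathbb Z,\qquad\operatorname{Re}k_0<0<\operatorname{Im}k_0 .
$$

Choose, along the sequence, any $j$ with

$$
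\sigma/\epsilon\le|k_j|\le\epsilon x_1 . \tag{23}
$$

Put $k=k_je^v$, with $v$ in a small fixed disc about zero. Equations (21) and (22) hold along arbitrary sequences, so they hold uniformly in $v$. Thus $\zeta^{\rm int}(x_1)-\zeta^{\rm ext}(x_1)$ is eventually holomorphic in $v$, and it converges uniformly to $\zeta_*(e^{2i\delta v}-1)$. By Hurwitz's theorem it has a zero tending to $v=0$. At this zero the two solutions are proportional.

Since the sequence was arbitrary, for all small $\epsilon$ there are growing modes

$$
\omega_j=m\Omega_H+k_0e^{-\pi j/\delta}\,\big(1+o(1)\big), \tag{24}
$$

uniformly over all $\sigma$ and $j$ satisfying Eq. (23). The upper limit in Eq. (23) is $\epsilon^2e^{-\tau/\epsilon}$, and $\tau<c$. So when $\sigma\le e^{-c/\epsilon}$, the largest admissible $|k_j|$ gives $\gamma\ge e^{-c/\epsilon}$. The number of admissible $j$ is at least

$$
\frac\delta\pi\Big(\log\frac1\sigma-\frac\tau\epsilon-3\log\frac1\epsilon\Big)-1,
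$$

which exceeds the stated count for small $\epsilon$. ∎

No fine tuning is involved. The length $\tau$ only has to exceed a threshold, and one potential works for all sufficiently large spins. The proof also applies to any real $\tilde q$ supported in $[x_1,x_2]$ with $\|\tilde q\|\to0$ and $\int|\tilde q-q_\epsilon|\,dy\to0$, since the difference can be included in $\mathcal E$.

**Conformal deformations.** This freedom lets us replace the potential by a change of metric. Let $\tilde f$ be a periodic solution of $4\delta^2\tilde f''+2\delta\tilde f'=f$, and set

$$
\Upsilon=1+\epsilon\,\chi(y)\,\tilde f\Big(2\delta y-\alpha-\frac\pi2\Big).
$$

In four dimensions,

$$
\Box_{\Upsilon^2g}(\Phi/\Upsilon)=\Upsilon^{-3}\Big(\Box_g-\frac{\tilde q}\Sigma\Big)\Phi,\qquad\tilde q=\frac{(\Delta\Upsilon')'}{\Upsilon}=\frac{(1+2\sigma/x)\Upsilon_{yy}+\Upsilon_y}{\Upsilon}.
$$

For $\sigma\le e^{-c/\epsilon}$, both $\|\tilde q\|$ and $\int|\tilde q-q_\epsilon|\,dy$ are $O(\epsilon)$. The massless, minimally coupled wave equation of the metric $\Upsilon^2g$ therefore has the growing modes (24).

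This metric equals Kerr outside a compact part of the throat, and $(x\partial_x)^n(\Upsilon-1)=O(\epsilon)$ for every $n$. It has the same horizon, ergoregion and unparametrized null geodesics as Kerr. It is not a vacuum solution.

## VI. Discussion

Mode stability of Kerr is robust under small potentials at each subextremal spin, but this robustness is not uniform up to extremality. For $m=2$, Eq. (1) reads

$$
\epsilon_2(a)\sim\frac{2\,\mathcal C_2}{\log[1/(1-a)]},\qquad2\,\mathcal C_2\approx23.8 .
$$

At $a=1$, arbitrarily small smooth potentials produce infinitely many growing modes. Their maximal growth rate (6) is smaller than every power of $\epsilon$.

The second inequality in Eq. (5) explains the finding of Ref. [6]. Potentials supported in $x\ge x_0$, or bounded by $\epsilon x^p$ with $p>0$, have $\int_0^1|q|\,dx/x\to0$ with their amplitude. For each $m$ covered by Theorem 1, including $m=1$ and $m=2$, such potentials need a finite strength however close $a$ is to one. The instability comes from a small effect accumulated along the whole throat.

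The threshold decreases only logarithmically, so these results do not imply that astrophysical black holes are close to instability. The lower bound covers all $\ell$ at each fixed $m$, for scalar fields and radial potentials; we have not shown that it is uniform in $m$. Because the mechanism is local to the throat, we expect it to operate also for rotating black holes with a cosmological constant. That case and the case of gravitational perturbations are not proved here.

## Appendix A: Convergence of the interior and exterior solutions

We prove Lemma 1. Let a dot denote $d/dr_*$, and put $u=\sqrt\varrho\,R$. Equation (4) becomes

$$
\ddot u+(p^2-hP)u=0,\qquad p=\omega-\frac{am}\varrho,\quad h=\frac\Delta{\varrho^2},\quad P=\lambda+q+G, \tag{A1}
$$

where $G=\varrho^{1/2}(r\Delta\varrho^{-3/2})'$ is real and $|G|\le C/r$.

For (a), set $V=\omega^2-p^2+hP=O(r^{-2})$. The function $F=e^{-i\omega r_*}u$ solves

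$$
F(r_*)=1+\int_{r_*}^\infty\frac{e^{2i\omega(s-r_*)}-1}{2i\omega}\,V(s)F(s)\,ds .
$$

For $r\ge3$ the kernel has a uniform integrable majorant, and it converges pointwise. Dominated convergence in the Neumann series gives convergence of $F$ and $\dot F$. Continuous dependence for ordinary differential equations extends this to all compact intervals.

For (b) and (c), put $R=e^{-i\int K\,dx/\Delta}F$. Then

$$
(\Delta F')'-2iKF'=(\lambda+q+iK')F .
$$

The interior solution is determined by

$$
F(x)=1+\int_0^x\mathcal K(x,s)\,(\lambda+q+iK')(s)\,F(s)\,ds,
$$

$$
\mathcal K(x,s)=\int_s^x\exp\Big(2i\int_s^t\frac K\Delta\Big)\frac{dt}{\Delta(t)} .
$$

The exponential has modulus at most one, since $\operatorname{Im}K\ge0$. Direct estimation and integration by parts give, respectively,

$$
|\mathcal K|\le\frac1{2\sigma}\log\frac xs,\qquad|\mathcal K|\le\max_{[0,x]}\frac1{|K|}+\frac12\int_0^x\frac{|K'|}{|K|^2}.
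$$

In case (b), $K(0)$ has a nonzero limit, so the second bound is uniform on a fixed interval near $x=0$.

In case (c), rescaling replaces $(x,\sigma,\Delta,K)$ by $(X,\sigma/\mu,\Delta/\mu^2,K/\mu)$ and leaves the form of the equation unchanged. If $\hat\sigma>0$, the first bound applies uniformly. If $\hat\sigma=0$, then $|\hat k|=1$ and the second applies.

In each case the kernel has an integrable majorant, and we conclude as in (a). The limit is the unique solution with $F(0)=1$ and $\Delta F'\to0$ at the horizon that is bounded there, which is the ingoing one. The Neumann series also show that both solutions are holomorphic in $(\omega,\lambda)$ for $\gamma>0$. ∎

## Appendix B: Large separation constants and small frequencies

We prove Lemma 2 by excluding two cases:

- (I) $\Lambda\to\infty$.
- (II) $\Lambda$ is bounded and $\omega\to0$.

Split the radial line at $r_0$, with $r_0=3$ in case (I) and $r_0$ large and fixed in case (II). Put $\nu=k$ on the inner side and $\nu=\omega$ on the outer side. On either side $p=\nu+p_0$, with $p_0$ real and monotone, and $\operatorname{Im}\nu=\gamma$.

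On the inner side $p_0^2\le Ch$, and on the outer side $p_0^2=a^2m^2h/\Delta$. Equation (17) gives $|\lambda-\Lambda|\le C|\omega|$ and $|\operatorname{Im}\lambda|\le C\gamma$. Therefore, eventually,

$$
|P-\Lambda|\le\frac\Lambda{10},\qquad p_0^2\le\frac{\Lambda h}{100},\qquad|\nu\operatorname{Im}P|\le\frac{\gamma\Lambda}{10}. \tag{B1}
$$

These bounds hold on both sides in case (I), and on the outer side in case (II).

Let $H=\dot u\bar u$. We claim that if (B1) holds on a side, then eventually $|u|$ strictly decreases as one leaves $r_0$ into that side. Define

$$
W^2=|p|^2+\Lambda h,\qquad E=|\dot u|^2+W^2|u|^2 .
$$

Note that $|\nu|\le2W$ and $2W|H|\le E$.

*Step 1: energy.* Equations (A1) and (B1) give

$$
\frac d{dr_*}\operatorname{Re}(i\bar\nu H)=\gamma|\dot u|^2+\Big[\gamma(|\nu|^2-p_0^2)+h\big(\gamma\operatorname{Re}P-\operatorname{Re}\nu\operatorname{Im}P\big)\Big]|u|^2\ge\frac\gamma2E .
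$$

Integrating over the side yields

$$
\gamma\int E\,dr_*\le2|\nu|\,|H(r_0)| . \tag{B2}
$$

In particular $H(r_0)\ne0$.

*Step 2: the end region.* Moving away from $r_0$, let $r_t$ be the first point where $\Lambda h=100|\nu|^2$. Since $|\nu|^2/\Lambda\to0$, this point tends to the horizon or to infinity. On the interval $I$ beyond $r_t$, $h$ is then monotone, $|p_0|\le|\nu|$, and $W$ is comparable to $|\nu|$.

Differentiating $E$, and using $\big||p|^2-p^2\big|=2\gamma|p|$, we find

$$
|\dot E|\le\Big(2\gamma+\frac{3\Lambda h}W+\frac{2|\dot W|}W\Big)E .
$$

The last term has bounded integral over $I$, by the monotonicity of $h$ and $p_0$. Also

$$
\int_Ih\,dr_*=\int_I\frac{dr}\varrho\le C\sqrt{h(r_t)},
$$

so the middle term has integral at most $C\sqrt\Lambda$. Hence, on $I$,

$$
E\ge E(r_t)\exp\big(-C\sqrt\Lambda-2\gamma|r_*-r_*(r_t)|\big).
$$

Inserting this into Eq. (B2), and using $E(r_t)\ge|\nu||H(r_t)|$, gives

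$$
|H(r_t)|\le e^{C\sqrt\Lambda}\,|H(r_0)| . \tag{B3}
$$

*Step 3: the barrier.* Between $r_0$ and $r_t$ we have $|p|^2\le\Lambda h/25$. From $\dot H=|\dot u|^2+(hP-p^2)|u|^2$ it follows that

$$
\operatorname{Re}\dot H\ge\sqrt{\Lambda h}\,|H|,\qquad|\operatorname{Im}\dot H|\le\tfrac12\operatorname{Re}\dot H .
$$

Suppose the claim fails. Then $\operatorname{Re}H(r_0)\ge0$ on the outer side, or $\operatorname{Re}H(r_0)\le0$ on the inner side. In either case $|\operatorname{Re}H|$ increases away from $r_0$. The quantity $Y=|\operatorname{Re}H|+|\operatorname{Im}H|$ then grows, per unit $r_*$, by at least $\frac13\sqrt{\Lambda h}\,Y$. Therefore

$$
\sqrt2\,|H(r_t)|\ge|H(r_0)|\exp\Big(\frac{\sqrt\Lambda}3\Big|\int_{r_0}^{r_t}\frac{dr}{\sqrt\Delta}\Big|\Big).
$$

The integral diverges along the sequence. On the outer side this is because $r_t\to\infty$, and on the inner side because $\sigma\to0$ and $r_t-r_+\to0$. This contradicts Eq. (B3) and proves the claim.

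In case (I), the claim gives both $\operatorname{Re}H(r_0)>0$ and $\operatorname{Re}H(r_0)<0$, which is impossible.

In case (II), it gives $\operatorname{Re}H(r_0)<0$. Along a subsequence $\lambda\to\ell(\ell+1)$ for some $\ell\ge m$. By Lemma 1(b), $R$ converges to $e^{-im/x}F$, where

$$
(x^2F')'+2imF'=\ell(\ell+1)F,\qquad F(0)=1 .
$$

The power series of $F$ terminates, so $F$ is a polynomial of degree $\ell$. The limit of $|u|^2$ is $\varrho|F|^2$, which has positive derivative at every large $r_0$. This is again a contradiction. ∎

## Appendix C: The marginal case

We do not know whether some $\delta_{\ell m}$ vanishes. If it does, $\mathcal C_{\ell m}=0$, and Theorem 2 is proved as follows.

Let $s=\frac12-im$ and $c_0=\Gamma'(s)/\Gamma(s)+2\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant. Then $\operatorname{Im}c_0=-\frac\pi2\tanh\pi m$, and [20]

$$
U(s,1,t)=-\frac{\log t+c_0}{\Gamma(s)}+O(t\log t).
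$$

The exterior solution and the $\hat\sigma=0$ interior solution of Sec. III therefore enter the throat as multiples of $y-y_{\rm out}$ and $y-y_{\rm in}$, with

$$
y_{\rm out}=-\log(-im)-c_0,\qquad y_{\rm in}=\log(-4ik)+c_0 .
$$

Fix a large $N$. Choose a smooth $\Psi(t)$ that is negative on $(-1,0)$, equals $t$ near $0$, and equals $-N(t+1)$ near $-1$. For large $L$ put

$$
q=L^{-2}\,(\Psi''/\Psi)(y/L)\quad\text{for }-L<y<0,
$$

and $q=0$ elsewhere. One solution of $\psi_{yy}=q\psi$ is $\psi_1=L\Psi(y/L)$. Let $\psi_2$ be the solution equal to $1$ near $y=0$. It is a fixed smooth function of $y/L$, and the Wronskian gives $\psi_2(-L)=-1/N$.

Take $L\to\infty$, $\sigma e^L\to0$ and $k=e^{-L}k'$, with $k'$ in a compact subset of the upper half plane. Write a solution of Eq. (9) as $c_1\psi_1+c_2\psi_2$ by variation of constants. Let $D=\min(|y|,|y+L|)$. Since $|\psi_1|\le CD$, $|\psi_2|\le C$ and $|Q-q|\le Ce^{-D}$, the vector $(c_1,c_2)$ has relative rate of change at most $C(1+D)^2e^{-D}$. This is integrable uniformly in $L$.

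By Lemma 1, the ratio $c_2/c_1$ at $y=-L/2$ therefore converges to $-y_{\rm out}$ for the exterior solution. For the interior solution it converges to $-N^2[\log(-4ik')+c_0]$. The two limits agree at a point with

$$
\arg(-ik')=\frac\pi2\tanh\pi m+\frac{\operatorname{Im}y_{\rm out}}{N^2},
$$

which lies in $(0,\pi/2)$ for large $N$. Hurwitz's theorem gives a growing mode with $\gamma$ comparable to $e^{-L}$, while $\|q\|=O(L^{-2})$. Taking $L=c/2\epsilon$ proves Theorem 2. ∎

## References

1. H.-P. Nollert, Phys. Rev. D **53**, 4397 (1996).
2. J. L. Jaramillo, R. Panosso Macedo, and L. Al Sheikh, Phys. Rev. X **11**, 031003 (2021).
3. M. H.-Y. Cheung, K. Destounis, R. Panosso Macedo, E. Berti, and V. Cardoso, Phys. Rev. Lett. **128**, 111103 (2022).
4. E. Gasperín and J. L. Jaramillo, Class. Quantum Grav. **39**, 115010 (2022).
5. H. Yang, A. Zimmerman, A. Zenginoğlu, F. Zhang, E. Berti, and Y. Chen, Phys. Rev. D **88**, 044047 (2013).
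6. H. Yang and J. Zhang, *Spectral stability of near-extremal spacetimes*, arXiv:2210.01724.
7. B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).
8. Y. Shlapentokh-Rothman, Ann. Henri Poincaré **16**, 289 (2015).
9. R. Teixeira da Costa, *Mode stability for the Teukolsky equation on extremal and subextremal Kerr spacetimes*, Commun. Math. Phys. **378**, 705 (2020), arXiv:1910.02854.
10. G. Moschidis, *Superradiant instabilities for short-range non-negative potentials on Kerr spacetimes and applications*, arXiv:1608.02041.
11. W. H. Press and S. A. Teukolsky, Nature **238**, 211 (1972).
12. S. Hod, *Algebraically special resonances of the Kerr-black-hole-mirror bomb*, arXiv:1405.1045.
13. Y. Shlapentokh-Rothman, *Exponentially growing finite energy solutions for the Klein-Gordon equation on sub-extremal Kerr spacetimes*, arXiv:1302.3448.
14. S.-J. Ma, Z.-F. Mai, and R.-Q. Yang, *Near-horizon deformation of metric and the black hole instability*, arXiv:2606.02066.
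15. *Near-horizon instabilities in parametrized beyond-Teukolsky equations*, arXiv:2612.28840.
16. J. Bardeen and G. T. Horowitz, Phys. Rev. D **60**, 104030 (1999).
17. A. A. Starobinsky, Sov. Phys. JETP **37**, 28 (1973); S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).
18. J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).
19. F. V. Atkinson and W. N. Everitt, Proc. R. Soc. Edinburgh A **80**, 57 (1978); W. Liu, arXiv:1709.05611.
20. *NIST Digital Library of Mathematical Functions*, §§13.2, 13.14 and 15.8.
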